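\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\GG}{\mathfrak{L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Local equivalence groups]{On local equivalence groups and their torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floer complexes up to local equivalence form abelian groups. We show that the group of knot-like complexes over $k[U,V]$ contains $(\Z/(p-1))^\infty$ if $k$ has odd characteristic $p$. We also show that the classification of local equivalence classes is wild, already for elements of order two, both in this group and in the group $\II$ of involutive Heegaard Floer homology.
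\end{abstract}

\maketitle

\section{Introduction}

A finitely generated free graded complex over $\F_2[U]$ with a single tower in its homology is determined up to local equivalence by one integer, its $d$-invariant. Nothing of this kind survives once we add a homotopy involution or a second variable. In the first case the local equivalence classes form the group $\II$ of Hendricks, Manolescu and Zemke \cite{HMZ}, which receives a homomorphism from the homology cobordism group. In the second case they form a group $\CC(k)$, where $k$ is the coefficient field, and $\CC(\F_2)$ receives a homomorphism from the knot concordance group \cite{Hom,Zemke}. The structure of both groups is unknown. For $\II$ it is one of the open problems in Manolescu's ICM address \cite{Manolescu}.

\medskip
Most of what is known comes from coarser groups. Dai, Hom, Stoffregen and Truong listed the elements of the almost local equivalence group $\widehat{\II}$ \cite{DHST} and of the analogue of $\CC(\F_2)$ over $\F_2[U,V]/(UV)$ \cite{DHST-more}. These groups are totally ordered, hence torsion free. The same authors found an element of order two in $\II$, and pointed out that no parametrization of $\II$ is known \cite[Section 2]{DHST}. Kang and Park \cite{Kang-Park} studied the $2$-torsion given by the figure-eight knot in a group of involutive knot complexes. Recently Lipshitz \cite{Lipshitz} constructed subgroups $(\Z/2)^\infty$ in the local equivalence groups of Khovanov homology, together with tools for the search for further torsion. All these examples are self-dual complexes, and we know of no published example of finite order greater than two in a group of this kind. Our first result provides such examples.

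\begin{thm}[Theorem \ref{thm:main}]\label{intro:torsion}
If $k$ has characteristic $p>2$, then $\CC(k)$ contains $(\Z/(p-1))^\infty$. In particular every finite abelian group is a subgroup of $\CC(\F_p)$ for infinitely many primes $p$.
\end{thm}

The second result answers the parametrization question in the negative, in the usual sense of representation theory: a list of the elements of $\II$ would classify pairs of matrices up to simultaneous conjugation.

\begin{thm}[Theorem \ref{thm:wild}]\label{intro:wild}
To every finite-dimensional indecomposable module $M$ over the free algebra $\F_2\langle a,b\rangle$ one can attach an explicit $\iota$-complex of order two in $\II$ and trivial in $\widehat{\II}$. There is a local map between two of these complexes if and only if the modules are isomorphic. A family of classes of order two with the same property exists in $\CC(k)$ for every field $k$.
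\end{thm}

Both theorems are first proved in an auxiliary group $\GG(k)$, built from complexes of nilpotent operators. It consists of invertible objects in the semisimplification of an abelian tensor category, so questions about local maps become questions about direct summands. In characteristic $p$ we find two different $(p-1)$-st roots of one element of $\GG(k)$ by computing symmetric powers modulo free modules. We then embed $\GG(\F_2)$ in $\II$, which is easy, and $\GG(k)$ in $\CC(k)$, which uses sheaves on the projective plane.

\medskip
These results fall short of a solution of Manolescu's problem. We do not determine $\II$ as an abelian group, and we do not decide whether $\II$ or $\CC(\F_2)$ has torsion of order greater than two. The results are algebraic: we do not claim that our complexes come from knots or $3$-manifolds.

\section{Preliminaries}

Throughout, $k$ is a field and $\F=\F_2$. Tensor products of complexes carry Koszul signs. For a group $G$ we write $G^\infty$ for the direct sum of countably many copies of $G$.

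\medskip
\textit{$\iota$-complexes.} An $\iota$-complex is a finitely generated free graded complex $C$ over $\F[U]$, together with a chain map $\iota$ of degree $0$ such that $\iota^2\simeq 1$. Here $\deg U=-2$, $\deg\partial=-1$, and we require $U^{-1}H(C)\cong\F[U^{\pm1}]$ as graded modules. A local map is a chain map of degree $0$ which commutes with $\iota$ up to homotopy and is an isomorphism on $U^{-1}H$. We write $C\le C'$ if there is a local map $C\to C'$, and call $C$ and $C'$ locally equivalent if $C\le C'\le C$. The classes form a partially ordered abelian group $\II$ under the tensor product, with inverse given by the dual \cite[Section 8]{HMZ}. Asking for the relations involving $\iota$ only modulo $U$ gives the group $\widehat{\II}$ and a homomorphism $\II\to\widehat{\II}$ \cite[Section 3]{DHST}.

\medskip
\textit{Knot-like complexes.} Give $U$ and $V$ the bidegrees $(-2,0)$ and $(0,-2)$. A knot-like complex is a finitely generated free bigraded complex $C$ over $k[U,V]$, with differential of bidegree $(-1,-1)$, such that $(UV)^{-1}H(C)\cong k[U^{\pm1},V^{\pm1}]$ as bigraded modules. Signs are governed by the parity of the first degree. A local map is a chain map of bidegree $(0,0)$ which is an isomorphism on $(UV)^{-1}H$. As before we obtain a partially ordered abelian group $\CC(k)$. This is the notion adapted to knots in homology spheres \cite[Section 3]{Hom}; we impose no condition after inverting only one of the variables.

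\medskip
\textit{Ordered groups.} We write all these groups additively. An order preserving homomorphism $c$ is called an embedding if $c(\xi)\ge0$ implies $\xi\ge0$. It is then injective, and $c(\xi)\le c(\eta)$ is equivalent to $\xi\le\eta$.

\medskip
\textit{Minimal representatives.} The following lemma is the principle behind connected Floer homology \cite{Stoffregen,HHL}; see also \cite[Proposition 2.15]{Lipshitz}.

\begin{lem}\label{lem:fitting}
Let $H$ be an additive functor to vector spaces, defined on an additive $k$-linear category with finite-dimensional morphism spaces in which idempotents split. Suppose that $\dim H(X)=\dim H(X')=1$, and that there are morphisms $X\to X'$ and $X'\to X$ on which $H$ is non-zero. Then $X$ and $X'$ have a common indecomposable direct summand $D$ with $H(D)\ne0$.
\end{lem}

\begin{proof}
Decompose $X$ and $X'$ into indecomposable objects, and let $D$ and $D'$ be the summands on which $H$ does not vanish. The induced composition $D\to D'\to D$ is invertible on $H(D)$, so it is not nilpotent. Since $\End(D)$ is a finite-dimensional local algebra, the composition is invertible. Hence $D$ is a summand of $D'$, and $D\cong D'$.
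\end{proof}

The lemma applies to knot-like complexes, with chain maps as morphisms and with $H$ the part of bidegree $(0,0)$ of the localized homology.

\section{Complexes of nilpotent operators}

\subsection{The group $\GG(k)$}
Let $\A$ be the category of bounded cochain complexes $(X,\delta)$ of finite-dimensional graded $k[\kappa]$-modules. We write $X=\bigoplus X^i_w$ and call $i$ the degree and $w$ the weight. The operators $\delta$ and $\kappa$ commute and have bidegrees $(1,0)$ and $(0,1)$. Morphisms are linear maps of bidegree $(0,0)$ commuting with $\delta$ and $\kappa$; we do not pass to homotopy classes. On a tensor product over $k$ the operator $\kappa$ acts by $\kappa\otimes1+1\otimes\kappa$. This makes $\A$ a rigid symmetric tensor category. We denote by $J_n$ the module $k[\kappa]/(\kappa^n)$ with any shift of its grading.

We say that $X$ has \emph{rank one} if $H(X)$ is one-dimensional and sits in bidegree $(0,0)$. A local map between objects of rank one is a morphism which is a quasi-isomorphism. By the K\"unneth formula, evaluation and coevaluation are local maps. Hence the local equivalence classes form a partially ordered abelian group $\GG(k)$.

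\begin{rem}
All endomorphisms of an acyclic object have trace zero, so acyclic objects are negligible. By Lemma \ref{lem:fitting}, $\GG(k)$ is therefore a subgroup of the group of invertible objects in the semisimplification of $\A$ in the sense of \cite{Andre-Kahn}; compare \cite{Benson-Carlson}.
\end{rem}

\begin{lem}\label{lem:basic}
Let $X$ have rank one.
\begin{enumerate}
\item Every linear chain map $X\to X$ of bidegree $(0,w)$ with $w\neq0$ has the form $\delta h+h\delta$ for a linear map $h$ of bidegree $(-1,w)$.
\item We have $[X]\ge0$ if and only if there is a vector $v\in X$, not necessarily homogeneous, with $\delta v=\kappa v=0$ and $[v]\ne0$ in $H(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map in (1) is zero on $H(X)$, and complexes of vector spaces are split. In (2) the component of $v$ in $X^0_0$ has the same properties as $v$, and such a vector is the same thing as a local map $k\to X$.
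\end{proof}

\subsection{The embedding in $\II$}
Let $k=\F$ and let $X$ have rank one. Place $X^i_w$ in degree $3i+2w$ and put
\[ I(X)=X\otimes\F[U],\qquad \partial=U^2\delta,\qquad \iota=1+U\kappa. \]
Then $\partial$ has degree $-1$ and $\iota$ has degree $0$. The homology is the sum of $\F[U]$ and of shifted copies of $\F[U]/(U^2)$.

\begin{prop}\label{prop:iota}
The assignment $X\mapsto I(X)$ defines an embedding $\GG(\F)\to\II$. Its image lies in the kernel of $\II\to\widehat{\II}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic} we have $\kappa^2=\delta h+h\delta$. Hence $\iota^2+1=U^2\kappa^2=\partial h+h\partial$, and $I(X)$ is an $\iota$-complex. Local maps in $\A$ induce local maps of $\iota$-complexes. The complexes $I(X\otimes X')$ and $I(X)\otimes I(X')$ are equal, and their involutions differ by $U^2\kappa\otimes\kappa$. This map is null-homotopic for the same reason. So we obtain an order preserving homomorphism.

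Suppose that $I(X)\ge0$. Then there is a non-torsion cycle $c=\sum_j U^jc_j$ of degree $0$ such that $(1+\iota)c$ is a boundary. Each $c_j$ is a $\delta$-cocycle of degree $2j$ in the new grading. It is exact for $j>0$, so $[c_0]\neq0$. All boundaries are divisible by $U^2$, and $(1+\iota)c=U\kappa c$. Hence $\kappa c_0=0$, and $[X]\ge0$ by Lemma \ref{lem:basic}.

Finally $\iota\equiv1$ modulo $U$. Hence any graded quasi-isomorphisms $\F\to X\to\F$ of complexes of vector spaces give an almost local equivalence between $I(X)$ and $\F[U]$.
\end{proof}

\subsection{Sheaves on the projective plane}
A knot-like complex carries no operator which could play the role of $\kappa$. We will store $\kappa$ in the transition function of a complex of vector bundles instead.

Let $P=\operatorname{Proj}k[x,y,z]$, and let $\mathbb{G}_m$ act so that $x,y,z$ have weights $-1,1,0$. Denote the standard affine charts by $P_x,P_y,P_z$, and put
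\[ P^\circ=P_x\cup P_y,\qquad P_z^\circ=P^\circ\cap P_z . \]
Since $P_z^\circ$ is an affine plane minus a point, $\OO(P_z^\circ)=k[x/z,y/z]$. We work in the bounded derived categories of $\mathbb{G}_m$-equivariant coherent sheaves on these spaces. We use two standard consequences of the Mayer--Vietoris triangle for a union of two invariant open sets. Objects on the two sets which are identified over the intersection can be glued, and so can morphisms which agree over the intersection. Uniqueness will not be needed.

Let $X\in\A$ have rank one, and let $\mathbb{G}_m$ act trivially on it. On each of $P_x$ and $P_y$ take the complex with terms $X^i\otimes\OO(3i)$ and differential $z^3\delta$. Glue the two complexes over $P_x\cap P_y$ by the automorphism
\[ 1+\varepsilon\kappa,\qquad \varepsilon=\frac{z^2}{xy}. \]
The result is a complex $\E(X)$ of equivariant vector bundles on $P^\circ$.

\begin{lem}\label{lem:sheaf}
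Let $X$ and $X'$ have rank one.
\begin{enumerate}
\item The restriction of $\E(X)$ to $P_z^\circ$ is isomorphic to $\OO$. A local map $X\to X'$ induces a morphism $\E(X)\to\E(X')$ which is invertible over $P_z^\circ$.
\item $\E(X\otimes X')\cong\E(X)\otimes\E(X')$.
\item If some morphism $\OO\to\E(X)$ is non-zero over $P_z^\circ$, then $[X]\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Where $z\ne0$, the cohomology sheaf on either chart is $H(X)\otimes\OO$, and $\kappa$ acts on it by zero.

(2) The two sides are glued from the same complexes, and the gluing maps differ by $\varepsilon^2\kappa\otimes\kappa$. Write $\kappa\otimes\kappa=\delta h+h\delta$ by Lemma \ref{lem:basic}. The function $z/(xy)^2$ is an invariant section of $\OO(-3)$ over $P_x\cap P_y$, and $\frac{z}{(xy)^2}h$ is a null-homotopy of $\varepsilon^2\kappa\otimes\kappa$. Hence the identity maps on the two charts glue to a morphism, which is an isomorphism.

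(3) Represent the morphism by a \v{C}ech cocycle. It consists of
\[ s\in X^0\otimes k[y/x,z/x],\qquad s'\in X^0\otimes k[x/y,z/y] \]
and a section $e$ of $X^{-1}\otimes\OO(-3)$ over $P_x\cap P_y$, such that
\[ \delta s=\delta s'=0,\qquad (1+\varepsilon\kappa)s-s'=z^3\delta e . \]
Expand $s=\sum z^js_j$ and $s'=\sum z^js'_j$. The coefficient of $z^0$ gives $s_0=s_0'$, so this is a constant vector $v\in X^0$ with $\delta v=0$. The coefficient of $z^2$ gives
\[ \frac{\kappa v}{xy}=s'_2-s_2 . \]
The monomial $1/(xy)$ occurs neither in $x^{-2}k[y/x]$ nor in $y^{-2}k[x/y]$. Hence $\kappa v=0$.

Over $P_z^\circ$ the morphism is multiplication by a non-zero $f\in k[x/z,y/z]$. On $P_x\cap P_z$ this function equals the class $[s]\in H(X)\otimes k[y/x,z/x]$. The two polynomial rings intersect in $k$, so $[s]$ is a non-zero constant. Setting $z=0$ gives $[v]\ne0$, and Lemma \ref{lem:basic} applies.
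\end{proof}

\subsection{Modules over the exterior algebra}
Let $E$ be the exterior algebra on generators $Q_x,Q_y,Q_z$ of bidegrees $(1,1)$, $(1,-1)$, $(1,0)$. By an $E$-module we mean a finite-dimensional bigraded module $N=\bigoplus N^i_a$. The generators act on tensor products by the graded Leibniz rule. Let $\mathbb{G}_m$ act on $N^i_a$ with weight $a$, and let $L(N)$ be the complex on $P$ with terms $N^i\otimes\OO(i)$ and differential $xQ_x+yQ_y+zQ_z$. Clearly $L(N\otimes N')=L(N)\otimes L(N')$.

\begin{thm}[\cite{BGG}]
If the weights and the $\mathbb{G}_m$-action are ignored, $L$ induces an equivalence from the stable category of finite-dimensional graded $E$-modules to the bounded derived category of coherent sheaves on $P$.
\end{thm}

\begin{cor}\label{cor:bgg}
The functor $L$ from $E$-modules to the equivariant derived category of $P$ is full and essentially surjective.
\end{cor}

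\begin{proof}
Equivariant morphisms are the morphisms of weight zero, so fullness follows from the theorem. The functor $L$ is exact and sends free modules to acyclic complexes. Together with fullness this shows that its essential image is closed under shifts and cones. The one-dimensional modules give, up to shift, all twists of the sheaves $\OO(i)$ by characters. Every equivariant coherent sheaf has a finite resolution by sums of these.
\end{proof}

Call $N$ \emph{admissible} if $L(N)|_{P_z}\cong\OO$. For admissible modules write $N\le N'$ if some module map $N\to N'$ becomes invertible over $P_z$.

\begin{lem}\label{lem:admissible}
\begin{enumerate}
\item For every $X$ of rank one there is an admissible module $N(X)$ with $L(N(X))|_{P^\circ}\cong\E(X)$.
\item Let $N,N'$ be admissible. If some morphism $L(N)|_{P^\circ}\to L(N')|_{P^\circ}$ is invertible over $P_z^\circ$, then $N\le N'$.
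\end{enumerate}
\end{lem}

\begin{proof}
For (1), glue $\E(X)$ to the structure sheaf of $P_z$ and apply Corollary \ref{cor:bgg}. In (2) the morphism is given over $P_z^\circ$ by a unit of $k[x/z,y/z]$, which is a constant. Glue it to the same constant on $P_z$, and lift the result to a module map by Corollary \ref{cor:bgg}.
\end{proof}

\subsection{The embeddings in $\CC(k)$}
Fix $m\ge1$. For an $E$-module $N$ put
\[ C_m(N)=N\otimes k[U,V],\qquad \partial=U^{2m}Q_x+V^{2m}Q_y+U^mV^mQ_z, \]
and place $N^i_a$ in bidegree
\[ \big((2m-1)i+2ma,\ (2m-1)i-2ma\big). \]
Then $\partial$ has bidegree $(-1,-1)$. Both degrees have the parity of $i$, so $C_m$ is a tensor functor.

\begin{thm}\label{thm:embedding}
The assignment $X\mapsto C_m(N(X))$ defines an embedding $c_m\colon\GG(k)\to\CC(k)$. If $\xi\ne0$, the classes $c_m(\xi)$ for $m\ge1$ are pairwise distinct.
\end{thm}

\begin{proof}
Let $N$ be admissible. Then $N\otimes k[x,y,z^{\pm1}]$ is a bounded complex of free modules. Its cohomology is free of rank one, generated by a cocycle with $i=0$ which is homogeneous of degree and weight zero. Such a complex is homotopy equivalent to its cohomology. Now substitute $U^{2m},V^{2m},U^mV^m$ for $x,y,z$. The generator acquires bidegree $(0,0)$. It follows that $C_m(N)$ is knot-like, that its localized homology is concentrated in $i=0$, and that $N\le N'$ implies $C_m(N)\le C_m(N')$. By Lemmas \ref{lem:sheaf} and \ref{lem:admissible}, $c_m$ is a well-defined order preserving homomorphism.

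Suppose that $C_m(N)\ge0$ for $N=N(X)$. Choose a cycle $c$ of bidegree $(0,0)$ which generates the localized homology. Since $\partial$ raises $i$ by one, we may replace $c$ by its component with $i=0$. An element $U^rV^sn$ with $n\in N^0_a$ has bidegree $(2ma-2r,-2ma-2s)$, and this vanishes only for $a=r=s=0$. Hence $c\in N^0_0$, and $\partial c=0$ says that $Q_xc=Q_yc=Q_zc=0$. So $c$ is a module map $k\to N$. The morphism $L(c)$ is non-zero over $P_z$, hence over $P_z^\circ$. Lemma \ref{lem:sheaf}(3) gives $[X]\ge0$. Thus $c_m$ is an embedding.

Finally suppose that $c_m([X])=c_{m'}([X])$ with $m<m'$. Exactly one indecomposable summand $N$ of $N(X)$ is non-zero over $P_z$. It is admissible and represents the same classes. By Lemma \ref{lem:fitting}, $C_m(N)$ and $C_{m'}(N)$ have a common non-zero summand $D$. Put $\mathfrak{m}=(U,V)$. Let $e$ be an idempotent of $C_m(N)$ with image $D$, and let $e_0$ be its reduction modulo $\mathfrak{m}$. The terms of polynomial degree $2m$ in $e\partial=\partial e$ show that $e_0$ is an endomorphism of the $E$-module $N$. It is a non-zero idempotent, so $e_0=1$, and $e=1$ by Nakayama's lemma. Hence $C_m(N)$ is a summand of $C_{m'}(N)$, and its differential takes values in $\mathfrak{m}^{2m'}C_m(N)$. This forces $Q_x=Q_y=Q_z=0$ on $N$. An admissible module with this property is the trivial module $k$, so $[X]=0$.
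\end{proof}

\section{Wildness}

\subsection{Pairs of operators}
We encode two operators by a configuration of subspaces, a classical device, and then encode the subspaces by a nilpotent operator with an invariant subspace. That such pairs form a wild problem is well known; see \cite{Ringel-Schmeier}. We need an explicit version.

Let $M$ be a finite-dimensional module over $k\langle a,b\rangle$ and put $W=M^4$. For $j=1,2,3$ let $F_j\subset W$ be the sum of the first $j$ copies of $M$, and let $K_j$ be the sum of the last $j$ copies. Put
\[ G_1=\{(v,v,v,v)\mid v\in M\},\qquad G_2=G_1+\{(0,v,av,bv)\mid v\in M\}. \]
Define a graded $k[\kappa]$-module $B$ and a submodule $B'$ by the following table, with $\kappa$ given by the evident inclusions, identities and projections.
\[
\begin{array}{c|ccccccccc}
w&1&2&3&4&5&6&7&8&9\\ \hline
B_w&F_1&F_2&F_3&W&W&W&W/K_1&W/K_2&W/K_3\\
B'_w&0&0&0&G_1&G_2&W&W/K_1&W/K_2&W/K_3
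\end{array}
\]
Let $R_M\in\A$ be the acyclic complex $B'\to B\to B/B'$ in degrees $-2,-1,0$. It has dimension $48\dim M$, and its part of bidegree $(0,1)$ is $F_1=M$.

\begin{lem}\label{lem:full}
Restriction to bidegree $(0,1)$ identifies $\Hom_\A(R_M,R_{M'})$ with $\Hom_{k\langle a,b\rangle}(M,M')$.
\end{lem}

\begin{proof}
A morphism is the same as a linear map $M^4\to M'^4$ which respects all the subspaces $F_j,K_j,G_j$. It respects the $F_j$ and the $K_j$ if and only if it is block diagonal. It then respects $G_1$ if and only if the four blocks are one map $f$. It then respects $G_2$ if and only if $fa=af$ and $fb=bf$.
\end{proof}

\subsection{Self-dual complexes}
The next construction extends the pattern of the five-generator examples in \cite[Section 2]{DHST} and \cite[Section 2]{Lipshitz}.

Let $M\ne0$. Put $T=R_M\otimes M^*$, where $M^*$ is only regarded as a vector space in bidegree $(0,0)$. Let $\beta\in T^0_1=M\otimes M^*$ be the identity of $M$. Then $\delta\beta=0$. On the direct sum
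\[ Y_M=T^\vee\oplus ke\oplus T, \]
with $e$ in bidegree $(0,0)$, consider the non-degenerate graded symmetric form which pairs $T^\vee$ with $T$ and satisfies $\langle e,e\rangle=1$. It is invariant under $\delta$ and $\kappa$. Now replace $\kappa$ by $\kappa+\theta$, where
\[ \theta(e)=\beta,\qquad \theta(t)=0\quad(t\in T),\qquad \theta(\tau)=-\langle\tau,\beta\rangle e\quad(\tau\in T^\vee). \]
The map $\theta$ has bidegree $(0,1)$. It commutes with $\delta$ because $\delta\beta=0$, and it satisfies $\langle\theta u,u'\rangle+\langle u,\theta u'\rangle=0$. Hence $Y_M$ is an object of $\A$ of rank one, and $Y_M\cong Y_M^\vee$.

\begin{prop}\label{prop:wild}
The class $[Y_M]$ has order two in $\GG(k)$. If $M$ and $M'$ are indecomposable, then $[Y_M]\le[Y_{M'}]$ if and only if $M\cong M'$.
\end{prop}

\begin{proof}
Self-duality gives $2[Y_M]=0$. The part of weight zero of $Y_M$ is $ke$, and $\kappa e=\beta\neq0$. So there is no local map $k\to Y_M$.

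Let $f\colon Y_M\to Y_{M'}$ be local. After scaling we have $f(e)=e'$, hence $f(\beta)=\beta'$. The map $f$ restricts to the parts of positive weight, which are the subobjects $T$ and $T'$. By Lemma \ref{lem:full} the restriction has the form $\sum_if_i\otimes g_i^*$, with module maps $f_i\colon M\to M'$ and linear maps $g_i\colon M'\to M$. The equation $f(\beta)=\beta'$ reads $\sum_if_ig_i=\mathrm{id}_{M'}$. So $M'$ is the sum of the images of the module maps $M\to M'$. The dual of $f$ is a local map $Y_{M'}\to Y_M$, so the same holds with $M$ and $M'$ exchanged.

Thus $M$ is the sum of the images of those endomorphisms which factor through $M'$. If $M\not\cong M'$, they all lie in the nilpotent radical of $\End(M)$, and this gives $M=0$. The converse is clear.
\end{proof}

\begin{thm}\label{thm:wild}
Let $M$ run through the finite-dimensional indecomposable $k\langle a,b\rangle$-modules up to isomorphism.
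\begin{enumerate}
\item The classes $c_1([Y_M])\in\CC(k)$ have order two and are pairwise incomparable.
\item For $k=\F$, the $\iota$-complexes $I(Y_M)$ have order two in $\II$ and are pairwise incomparable. They have $96(\dim M)^2+1$ generators, are trivial in $\widehat{\II}$, and $U^2$ annihilates the torsion of their homology.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:wild} with Theorem \ref{thm:embedding} and Proposition \ref{prop:iota}.
\end{proof}

\begin{cor}
The kernel of $\II\to\widehat{\II}$ contains $\Z^\infty\oplus(\Z/2)^\infty$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:wild}, $\GG(\F)$ has infinitely many elements of order two. By Proposition \ref{prop:iota} it remains to find infinitely many linearly independent classes in $\GG(\F)$. We separate them by the degree in which a Duflo--Serganova functor \cite{Duflo-Serganova} is concentrated, a technique used for $GL(m|1)$ in \cite{Heidersdorf}.

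For $r\ge1$ let $S_r$ be the surjection $J_{2^r}\to J_{2^r-1}$ in degrees $0,1$, with kernel in weight $0$. Suppose that $\sum_{r\le n}a_r[S_r]=0$ with $a_n\neq0$. Let $X$ be the corresponding tensor product of the $S_r$ and their duals. The operator $\lambda=\kappa^{2^{n-1}}$ satisfies the Leibniz rule and has square zero on all factors. Hence the functor $H(H(-,\lambda),\delta)$ commutes with tensor products and duals of these objects. For $r<n$ we have $\lambda=0$ on $S_r$, and the functor gives a line in degree $0$. On $S_n$ it gives a line in degree $1$, since $H(J_{2^n},\lambda)=0$ and $\dim H(J_{2^n-1},\lambda)=1$. So on $X$ it gives a line in degree $a_n$. But $\F$ is a summand of $X$ by Lemma \ref{lem:fitting}, and this summand contributes in degree $0$, a contradiction.
\end{proof}

\section{Torsion in odd characteristic}

In this section $k$ has characteristic $p>2$. We only use objects of $\A$ on which $\kappa^p=0$, that is, complexes of graded modules over the Hopf algebra $A=k[\kappa]/(\kappa^p)$. An $A$-module is free if and only if it is projective, and if and only if it is injective. The tensor product of a free module with any module is free.

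\subsection{Complexes with one non-free term}

\begin{lem}\label{lem:free}
\begin{enumerate}
\item If a bounded acyclic complex of $A$-modules has at most one non-free term, then all its terms are free.
\item For $n\ge0$, all complexes of rank one whose terms are free outside degree $n$ have the same class $\zeta_n\in\GG(k)$, and $\zeta_n=n\zeta_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the lowest non-zero term of a complex is free and that there is no cohomology in this degree. Then the term embeds in the next one, and the embedding splits by injectivity. So we can split off a contractible complex of free modules. By projectivity the same holds at the highest term. Working from both ends proves (1).

In (2) the same process gives a locally equivalent complex $Z$ in degrees $0,\dots,n$. Then
\[ 0\to k\to Z^0\to\dots\to Z^{n-1}\to Z^n\to0 \]
is exact, and $Z^0,\dots,Z^{n-1}$ are injective. So $Z$ is a truncated injective resolution of $k$. Such resolutions exist, and the identity of $k$ extends to a chain map between any two of them. The tensor product of two of them, of lengths $n$ and $n'$, is free outside degree $n+n'$. Hence $\zeta_n+\zeta_{n'}=\zeta_{n+n'}$.
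\end{proof}

\subsection{Symmetric powers}
For $n<p$ let $\Sym^nX$ be the image of the symmetrizer on $X^{\otimes n}$. Because of the Koszul signs, the terms of $X$ in odd degree contribute exterior powers. The K\"unneth formula gives $H(\Sym^nX)=\Sym^nH(X)$. If $X$ has rank one, the summand $\Sym^nX$ carries the cohomology of $X^{\otimes n}$, and so
\[ [\Sym^nX]=n[X]\qquad(0\le n<p). \]
The next lemma is classical; compare \cite{Almkvist-Fossum}.

\begin{lem}\label{lem:powers}
\begin{enumerate}
\item $\Sym^nJ_2\cong J_{n+1}$ for $0\le n<p$.
\item $\Sym^nJ_p$ is free for $0<n<p$.
\item For $0\le n\le p-2$, a decomposition of $\bigwedge^nJ_{p-2}$ into indecomposable modules has exactly one non-free summand.
\end{enumerate}
\end{lem}

\begin{proof}
If $u$ generates $J_2$, then $\kappa^n(u^n)=n!\,(\kappa u)^n\ne0$, which proves (1). Part (2) holds because $\Sym^nJ_p$ is a summand of $J_p^{\otimes n}$. For (3) consider the surjection $J_p\to J_{p-2}$ as a complex in degrees $0,1$, with cohomology $J_2$. Its $n$-th symmetric power has cohomology $J_{n+1}$ in degree $0$, and its term of degree $j$ is $\Sym^{n-j}J_p\otimes\bigwedge^jJ_{p-2}$. This term is free for $j<n$. So up to free summands, $\bigwedge^nJ_{p-2}$ is the $n$-th cosyzygy of the non-free indecomposable module $J_{n+1}$.
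\end{proof}

\subsection{Two roots of one class}
Consider the complexes
\[ X=(J_2\to J_1)\qquad\text{and}\qquad X'=(J_1\to J_p\to J_{p-2}). \]
The first is a surjection placed in degrees $0,1$. The second lies in degrees $-1,0,1$ and consists of the inclusion of the socle followed by a surjection. Both have one-dimensional cohomology in degree $0$. We choose the gradings so that it has weight $0$.

\begin{lem}\label{lem:roots}
We have $(p-1)[X]=\zeta_1$ and $(p-1)[X']=(p-3)\zeta_1$.
\end{lem}

\begin{proof}
For $1\le n<p$ the complex $\Sym^nX$ has the form $J_{n+1}\to J_n$, in degrees $0,1$. For $n=p-1$ it is free outside degree $1$. Lemma \ref{lem:free} gives the first equation.

As a module, $\Sym^nX'$ is the sum of the terms
\[ \textstyle\bigwedge^iJ_1\otimes\Sym^jJ_p\otimes\bigwedge^lJ_{p-2},\qquad i+j+l=n, \]
placed in degree $l-i$. They vanish for $i>1$ and are free for $j>0$. Up to a shift of weights, the two remaining terms are
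\begin{equation}\label{eq:nonfree}
\textstyle\bigwedge^{n-1}J_{p-2}\ \text{ in degree }n-2,\qquad \bigwedge^nJ_{p-2}\ \text{ in degree }n.
\end{equation}
For $n=p-1$ the second one is zero. So $\Sym^{p-1}X'$ is free outside degree $p-3$, and its class is $\zeta_{p-3}=(p-3)\zeta_1$.
\end{proof}

Thus $[X']$ and $(p-3)[X]$ are both $(p-1)$-st roots of $\zeta_{p-3}$. Their difference is as far from zero as it can be.

\begin{prop}\label{prop:order}
The class $\eta=[X']-(p-3)[X]$ has order $p-1$ in $\GG(k)$.
\end{prop}

\begin{proof}
Lemma \ref{lem:roots} gives $(p-1)\eta=0$. Suppose that $n\eta=0$ with $1\le n\le p-2$. Write $n(p-3)=q(p-1)+r$ with $0\le r<p-1$, and let $Z$ be a truncated injective resolution representing $\zeta_q$. Then $\Sym^nX'$ is locally equivalent to $Z\otimes\Sym^rX$. The latter complex is free outside the degrees $q$ and $q+1$. By Lemma \ref{lem:fitting},
\[ \Sym^nX'\cong D\oplus D', \]
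where $D'$ is acyclic and $D$ has rank one and is free outside the degrees $q$ and $q+1$.

By \eqref{eq:nonfree} and Lemma \ref{lem:powers}, the terms of $\Sym^nX'$ contain exactly two non-free indecomposable summands, one in degree $n-2$ and one in degree $n$. By the Krull--Schmidt theorem each of them belongs to exactly one of $D$ and $D'$. By Lemma \ref{lem:free}(1), $D'$ contains both or neither. If it contains both, all terms of $D$ are free, and $p$ divides the Euler characteristic of $D$. This is impossible, since $D$ has rank one. So $D$ has non-free terms in the degrees $n-2$ and $n$. These are not both contained in $\{q,q+1\}$, a contradiction.
\end{proof}

\begin{exa}
For $p=3$ the class $\eta$ is represented by the self-dual complex $J_1\to J_3\to J_1$. For $p=5$ the tensor product of $J_1\to J_5\to J_3$ with the dual of $J_3\to J_2$ has order four. For $p=7$ the class $2\eta$ has order three.
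\end{exa}

\subsection{Torsion in $\CC(k)$}

\begin{thm}\label{thm:main}
If $k$ has characteristic $p>2$, then $\CC(k)$ contains a subgroup isomorphic to $(\Z/(p-1))^\infty$. Every finite abelian group is a subgroup of $\CC(\F_p)$ for infinitely many $p$.
\end{thm}

\begin{proof}
Let $\ell$ be a prime divisor of $p-1$, and let $\ell^s$ be the largest power of $\ell$ dividing $p-1$. By Proposition \ref{prop:order} there is a class $\eta_\ell\in\GG(k)$ of order $\ell^s$. By Theorem \ref{thm:embedding} the classes $c_m(\ell^{s-1}\eta_\ell)$ have order $\ell$ and are pairwise distinct. So for an infinite set of indices $m$ they are linearly independent over $\F_\ell$.

For these $m$ the classes $c_m(\eta_\ell)$ generate $(\Z/\ell^s)^\infty$. Indeed, a relation with some coefficient not divisible by $\ell^s$, multiplied by a suitable power of $\ell$, would be a non-trivial relation among the $c_m(\ell^{s-1}\eta_\ell)$. The sum of these subgroups over all $\ell$ is $(\Z/(p-1))^\infty$.

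A finite abelian group of exponent $n$ embeds in this group whenever $p\equiv1\pmod n$, and there are infinitely many such primes.
\end{proof}

\begin{rem}
Lemma \ref{lem:roots} rests on the fact that $\Sym^{p-1}J_2$ is free and is a direct summand of $J_2^{\otimes(p-1)}$. For $p=2$ this produces no roots. Whether $\GG(\F)$ has elements of finite order greater than two is left open. By Proposition \ref{prop:iota} and Theorem \ref{thm:embedding}, such an element would give one in both $\II$ and $\CC(\F)$.
\end{rem}

\end{document}
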